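\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[teo]{Remark}

\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\renewcommand{\epsilon}{\varepsilon}

\title{\bf A short proof of the mixing time bound\\ for the Repeated Balls into Bins dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Repeated Balls-into-Bins (RBB) process $rL$ balls occupy $L$ bins, and in each round every non-empty bin throws one ball into a uniformly chosen bin.
Cancrini and Posta proved that the chain started at $\eta$ mixes in time $O(\Vert\eta\Vert_\infty+(\log L)^c)$, where $c$ depends on $r$.
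We give a short, self-contained proof, which also shows that the exponent can be taken equal to $3$ for every $r$.
It rests on one observation about a single tagged ball.
Given the motion of the other balls, its law contracts in total variation by a factor $1-1/M$ over any $M$ consecutive rounds in which they leave every bin empty at least once.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix $r>0$ and distribute $rL$ balls among $L$ bins.
In every round the non-empty bins simultaneously give up one ball each, and these balls land in independent, uniformly chosen bins.
The vector of bin loads is a finite Markov chain, the \emph{Repeated Balls-into-Bins process}.
From now on balls are called \emph{particles} and bins are called \emph{sites}.

The process can be read as a closed network of synchronous queues, or as a mean field zero-range process with parallel updates.
It was introduced by Becchetti, Clementi, Natale, Pasquale and Posta \cite{BCNPP}, who studied its maximum load.
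Los and Sauerwald \cite{LS} later found tight bounds for this quantity, and Cancrini and Posta \cite{CP19,CP21} established propagation of chaos.

The chain is not reversible, and no formula for its invariant measure is available.
Nevertheless, Cancrini and Posta \cite[Theorem~2.1]{CP20} showed that its mixing time from a given configuration is at most a constant times the largest occupation number, plus a power of $\log L$.
In particular, the worst case mixing time has order $L$.
Here we give a simpler proof of their theorem, in the slightly stronger form of Theorem~\ref{teo:main}.

The proof in \cite{CP20} adapts the work of Hermon and Salez \cite{HS} on the zero-range process, which follows that of Merle and Salez \cite{MS}.
Path coupling \cite{BD} reduces the problem to two tagged particles moving in a common background, and one waits until both jump in the same step.
To bound this coalescing time, \cite{CP20} uses a large deviation estimate for the number of empty sites, exponential moments of the occupation numbers, a bound on the occupation seen by the tagged particles, and a study of the process conditioned to send no particle to two given sites.
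We keep the reduction to tagged particles and need none of these four estimates.

The strategy is as follows.
A tagged particle waits until the background empties its site, and then jumps to a uniform site.
Freeze the background, and suppose that it empties every site at least once in $M$ steps.
Of two tagged particles, consider the one that leaves its initial site last.
Just after that jump its law is \emph{exactly} uniform.
The other one has by then jumped at least once and at most $M$ times, so its law is at most $M$ times the uniform one.
The two laws therefore overlap by at least $1/M$, whatever the background does.
It only remains to check that a site is unlikely to stay occupied for $M$ steps when $M$ is a large multiple of $\log L$.
For this, a bound on the \emph{expected} number of empty sites is enough.

The overlap argument (Proposition~\ref{pro:overlap}) is the step that appears to be new.
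The description of a tagged particle as an inhomogeneous walk given the background is in \cite{HS}.
Both \cite{HS} and \cite{CP20} use, for a different purpose, the fact that it can only sit at its initial site or at one of its past uniform destinations.
The idea that empty sites create a downward drift is common to \cite{BCNPP,MS,HS,CP20,LS}, and the passage from a drift in mean to an exponential bound is in the spirit of Hajek \cite{Ha}.
No result of these papers is used in the proof.

Section~\ref{sec:not} fixes the notation and states the theorem.
Section~\ref{sec:proof} deduces it from two lemmata, which are proved in Sections~\ref{sec:busy} and~\ref{sec:tag}.

\section{Notations and main result}
\label{sec:not}

Let $L\geq2$ and $rL$ be positive integers, and put $[L]:=\{1,\dots,L\}$ and $\NN:=\{1,2,\dots\}$.
A \emph{configuration} is a vector $\eta=(\eta_x)_{x\in[L]}$ of non-negative integers.
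We write $\Vert\eta\Vert_\infty:=\max_x\eta_x$, and $\delta_x$ is the configuration consisting of one particle at $x$.
The set of configurations with exactly $rL$ particles is $\Omega$.
The total variation distance of two probability measures on a finite set is
\[
  \Vert\mu-\mu'\Vert:=\max_\Gamma\big(\mu(\Gamma)-\mu'(\Gamma)\big)=1-\sum_z\mu(z)\wedge\mu'(z).
\]
Times are non-negative integers.
A \emph{constant} is a positive number that depends on $r$ alone.

Let $U_y(s)$, for $y\in[L]$ and $s\in\NN$, be independent and uniform on $[L]$.
The RBB process started at a configuration $\eta(0)=\eta$ is defined by
\begin{equation}
  \label{eq:dyn}
  \begin{split}
  \eta_x(s+1)&:=\eta_x(s)-\ind_{\{\eta_x(s)>0\}}+B_x(s+1),\\
  B_x(s+1)&:=\sum_{y=1}^L\ind_{\{\eta_y(s)>0\}}\ind_{\{U_y(s+1)=x\}}.
  \end{split}
\end{equation}
We write $\PP_\eta$ and $\EE_\eta$ for its law and expectation, and $P^t_\eta$ for the law of $\eta(t)$.
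The number of particles is conserved.
Any move of a single particle has positive probability, since all the other emitted particles may fall back on their own sites.
Hence the chain is irreducible on $\Omega$ and has a unique invariant probability measure $\nu$.
For $\eta\in\Omega$ set
\[
  \tmix(\eta,\epsilon):=\inf\big\{t\geq0\colon\Vert P^t_\eta-\nu\Vert<\epsilon\big\}.
\]

\begin{teo}
  \label{teo:main}
  There is a constant $c$ such that, for all $L\geq2$, $\epsilon\in(0,1)$ and $\eta\in\Omega$,
  \[
    \tmix(\eta,\epsilon)\leq c\Big(\Vert\eta\Vert_\infty+\big(\log(L/\epsilon)\big)^3\Big).
  \]
\end{teo}

\begin{re}
  This contains Theorem~2.1 of \cite{CP20}.
  Indeed, let $c':=8c\vee3$, $\epsilon\in(0,1/2)$ and $L\geq c'/\epsilon$.
  Then $L/\epsilon\leq L^2$ and $\log L\geq1$, so that
  \[
    \tmix(\eta,\epsilon)\leq c'\big(\Vert\eta\Vert_\infty+(\log L)^{c'}\big).
  \]
  As in \cite{CP20}, it follows that $\max_\eta\tmix(\eta,\epsilon)$ has order $L$ for fixed $\epsilon<1/2$.
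  The upper bound comes from $\Vert\eta\Vert_\infty\leq rL$.
  For the lower bound, start with all the particles on one site.
  That site keeps a strict majority of them at all times $t<rL/2$, so two different choices of the site give mutually singular laws.
\end{re}

\section{Proof of the main result}
\label{sec:proof}

We use two lemmata.
The first says that, after a time proportional to the largest initial occupation number, a site seldom stays occupied for long.

\begin{lemma}
  \label{lem:busy}
  There are constants $a$, $\kappa$, $\gamma$ such that
  \[
    \PP_\eta\big(\eta_x(s)>0\text{ for all }t\leq s<t+M\big)\leq\kappa e^{-\gamma M}
  \]
  for every configuration $\eta$ with at most $rL$ particles and all $x\in[L]$, $M\in\NN$ and $t\geq a\Vert\eta\Vert_\infty$.
\end{lemma}

The second compares two initial configurations, and involves the same constants.

\begin{lemma}
  \label{lem:two}
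  If $\eta,\xi\in\Omega$, $M\in\NN$ and $t\geq a\big(\Vert\eta\Vert_\infty\vee\Vert\xi\Vert_\infty\big)+M^3$, then
  \[
    \Vert P^t_\eta-P^t_\xi\Vert\leq rL\big(e^{-M}+\kappa LM^2e^{-\gamma M}\big).
  \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
  Let $M\in\NN$.
  A site holding at least $M$ particles at time $s$ is occupied at times $s,\dots,s+M-1$.
  Applying Lemma~\ref{lem:busy} to the stationary process at a time $s\geq arL$, and summing over the sites, we find
  \[
    \nu\big(\{\xi\colon\Vert\xi\Vert_\infty\geq M\}\big)\leq\kappa Le^{-\gamma M}.
  \]
  Now take $t:=\lceil a(\Vert\eta\Vert_\infty\vee M)\rceil+M^3$.
  Since $\nu=\sum_\xi\nu(\xi)P^t_\xi$, Lemma~\ref{lem:two} applied to the configurations with $\Vert\xi\Vert_\infty<M$ gives
  \[
    \Vert P^t_\eta-\nu\Vert
    \leq\sum_{\xi\in\Omega}\nu(\xi)\Vert P^t_\eta-P^t_\xi\Vert
    \leq\kappa Le^{-\gamma M}+rL\big(e^{-M}+\kappa LM^2e^{-\gamma M}\big)
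    \leq CL^2e^{-bM},
  \]
  where $b:=1\wedge(\gamma/2)$ and $C\geq1$ is a constant.
  The last expression is less than $\epsilon$ for $M:=\lfloor b^{-1}\log(CL^2/\epsilon)\rfloor+1$.
  This $M$ is at most a constant times $\log(L/\epsilon)$, because $L/\epsilon\geq2$.
  As $t\leq a\Vert\eta\Vert_\infty+(a+2)M^3$, the theorem follows.
\end{proof}

\section{Exponential decay of the busy periods}
\label{sec:busy}

Fix $x\in[L]$ and let $A(n):=B_x(1)+\dots+B_x(n)$ be the number of arrivals at $x$ in the first $n$ steps.
An occupied site loses one particle per step, so it can only stay occupied if the arrivals keep pace.
We first show that this is exponentially unlikely.
Put $T:=\lfloor2r\rfloor+1$.

\begin{lemma}
  \label{lem:arr}
  There are constants $\theta$, $\gamma$ such that, for every configuration $\eta$ with at most $rL$ particles and all $n\in\NN$ and $h\geq0$,
  \begin{equation}
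    \label{eq:arr}
    \PP_\eta\big(A(n)\geq n-h\big)\leq e^{\theta(T+h)-\gamma n}.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $N$ be the number of pairs $(y,s)\in[L]\times[T]$ with $U_y(s)=x$.
  It is binomial with parameters $TL$ and $1/L$, and $N-A(T)$ counts those pairs for which moreover $\eta_y(s-1)=0$.

  Since $T>2r$, at least $L/2$ sites $y$ have $\eta_y\leq T-1$.
  Such a site is empty at time $T-1$ if none of the variables $U_z(s)$ with $s\leq T-1$ equals $y$.
  This has probability $(1-1/L)^{(T-1)L}\geq4^{-(T-1)}$.
  Keeping only the pairs with $s=T$, and using that $U_y(T)$ is independent of $\eta(T-1)$, we get
  \[
    \EE_\eta\big[N-A(T)\big]\geq\frac1L\sum_{y=1}^L\PP_\eta\big(\eta_y(T-1)=0\big)\geq4^{-T}.
  \]
  For $\theta>0$ we have $e^{\theta N}-e^{\theta A(T)}\geq\theta(N-A(T))$, because $N\geq A(T)\geq0$.
  Also $\EE e^{\theta N}\leq e^{T(e^\theta-1)}$.
  Hence
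  \[
    \EE_\eta e^{\theta(A(T)-T)}\leq e^{-\theta T}\Big(e^{T(e^\theta-1)}-4^{-T}\theta\Big).
  \]
  At $\theta=0$ the right hand side has value $1$ and derivative $-4^{-T}$.
  So we can fix constants $\theta$ and $\gamma$ for which it is at most $e^{-\gamma T}$.

  This bound is uniform in $\eta$, so the Markov property gives $\EE_\eta e^{\theta(A(kT)-kT)}\leq e^{-\gamma kT}$ for all $k\in\NN$.
  For $k:=\lceil n/T\rceil$ we have $A(n)-n\leq A(kT)-kT+T$, and therefore $\EE_\eta e^{\theta(A(n)-n)}\leq e^{\theta T-\gamma n}$.
  Markov's inequality yields \eqref{eq:arr}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:busy}]
  Let $a:=\theta/\gamma$ and $v:=t+M$, and suppose that $x$ is occupied at times $t,\dots,v-1$.
  If $x$ is never empty before time $t$, then \eqref{eq:dyn} gives
  \[
    0\leq\eta_x(v)=\eta_x-v+A(v).
  \]
  By \eqref{eq:arr} and $\gamma t\geq\theta\eta_x$, this has probability at most $e^{\theta T-\gamma M}$.
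  Otherwise $x$ is empty for the last time before $t$ at some time $v-n$ with $M<n\leq v$, and then
  \[
    0\leq\eta_x(v)=A(v)-A(v-n)-(n-1).
  \]
  For each fixed $n$ this has probability at most $e^{\theta(T+1)-\gamma n}$, by the Markov property at time $v-n$ and \eqref{eq:arr}.
  Summing over all the cases proves the lemma with $\kappa:=e^{\theta(T+1)}/(1-e^{-\gamma})$.
\end{proof}

\section{Loss of memory of a tagged particle}
\label{sec:tag}

Let $(\zeta(s))_{s\geq0}$ be an RBB process started at a configuration $\zeta$ with $rL-1$ particles.
We call it the \emph{background}, and denote by $W_s$ its set of empty sites at time $s$.
Let $V(1),V(2),\dots$ be independent, uniform on $[L]$ and independent of the background.
Following \cite{HS,CP20}, we add a tagged particle that starts at $X(0)=x$ and moves by the rule
\begin{equation}
  \label{eq:tag}
  X(s+1):=\begin{cases}V(s+1)&\text{if }X(s)\in W_s,\\ X(s)&\text{otherwise.}\end{cases}
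\end{equation}
Then $\zeta(s)+\delta_{X(s)}$ is an RBB process started at $\zeta+\delta_x$.
Indeed, if $X(s)\notin W_s$, the tagged particle does not change the set of occupied sites, and it stays where it is.
If $X(s)\in W_s$, it creates one more occupied site, which emits it to an independent uniform destination.

Given the whole background, $X$ is a Markov chain on $[L]$ whose transition matrix at time $s$ is $Q_{W_s}$, where
\[
  Q_W(x,z):=\frac1L\ind_{\{x\in W\}}+\ind_{\{x\notin W\}}\ind_{\{z=x\}}.
\]
For a stochastic matrix $K$ on $[L]$ let $d(K):=\max_{x,y}\Vert K(x,\cdot)-K(y,\cdot)\Vert\leq1$ be its Dobrushin coefficient \cite{Do}.
We use the classical inequality
\begin{equation}
  \label{eq:dob}
  d(KK')\leq d(K)\,d(K'),
\end{equation}
which is seen by coupling the two steps optimally, one after the other.
The key estimate involves no randomness in the background.

\begin{pro}
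  \label{pro:overlap}
  If $W_0,\dots,W_{M-1}$ are any subsets of $[L]$ whose union is $[L]$, then
  \[
    d\big(Q_{W_0}\cdots Q_{W_{M-1}}\big)\leq1-\frac1M.
  \]
\end{pro}

We first show how it gives the comparison of two initial configurations.

\begin{proof}[Proof of Lemma~\ref{lem:two}]
  Go from $\eta$ to $\xi$ by repeatedly moving one particle from a site that has more particles than in $\xi$ to a site that has fewer.
  This takes at most $rL$ moves, and each coordinate changes monotonically.
  Consecutive configurations thus have the form $\zeta+\delta_x$ and $\zeta+\delta_y$, with $\Vert\zeta\Vert_\infty\leq\Vert\eta\Vert_\infty\vee\Vert\xi\Vert_\infty$.
  By the triangle inequality it suffices to prove, for such a pair, that
  \begin{equation}
    \label{eq:adj}
    \Vert P^t_{\zeta+\delta_x}-P^t_{\zeta+\delta_y}\Vert\leq e^{-M}+\kappa LM^2e^{-\gamma M}.
  \end{equation}

  Run the background from $\zeta$ and set $K:=Q_{W_0}\cdots Q_{W_{t-1}}$.
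  For $\Gamma\subseteq\Omega$ let $Z:=\{z\in[L]\colon\zeta(t)+\delta_z\in\Gamma\}$.
  Conditioning on the background gives
  \[
    P^t_{\zeta+\delta_x}(\Gamma)-P^t_{\zeta+\delta_y}(\Gamma)=\EE\big[K(x,Z)-K(y,Z)\big]\leq\EE d(K).
  \]
  Split the times $t-M^3,\dots,t-1$ into $M^2$ intervals of length $M$.
  We have $t-M^3\geq a\Vert\zeta\Vert_\infty$, so Lemma~\ref{lem:busy} applies to every site and every interval.
  Hence, outside an event of probability at most $\kappa LM^2e^{-\gamma M}$, the background leaves each site empty at least once in each interval.
  When it does, Proposition~\ref{pro:overlap} and \eqref{eq:dob} give $d(K)\leq(1-1/M)^{M^2}\leq e^{-M}$.
  This proves \eqref{eq:adj}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:overlap}]
  Fix $x,y\in[L]$ and consider the walk \eqref{eq:tag} driven by the given sets.
  Let $u<M$ be the first time at which $y\in W_u$.
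  Exchanging $x$ and $y$ if necessary, we may assume that $x\in W_0\cup\dots\cup W_u$.

  The walk started at $y$ waits there until time $u$ and then jumps, so at time $u+1$ its law is uniform.
  The walk started at $x$ has jumped at least once by time $u+1$, so at that time it is at one of the sites $V(1),\dots,V(u+1)$.
  Its law $p$ at time $u+1$ therefore satisfies $p(z)\leq(u+1)/L\leq M/L$ for all $z$.
  It follows that
  \[
    \sum_{z=1}^L p(z)\wedge\frac1L\geq\sum_{z=1}^L\frac{p(z)}{M}=\frac1M.
  \]
  So the two laws are at distance at most $1-1/M$ at time $u+1$.
  The remaining steps apply the same stochastic matrices to both laws, and cannot increase this distance.
\end{proof}

\end{document}
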